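\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,stmaryrd}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\pro}{\mathbb{P}}
\newcommand{\car}{\mathbf{1}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]

\title[Resonances of large one-dimensional samples]{Resonances of large periodic and random samples in dimension one: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Klopp's three principal theorems on the resonances of a discrete one-dimensional Schr\"odinger operator whose potential is periodic or random in a large box and zero outside. In the periodic case, the rescaled resonances lie along an analytic curve. In the random case, their widths obey a law of large numbers and their local statistics are Poisson. The line and the half-line are treated together. From spectral theory we use only Floquet theory, the Thouless formula and the positivity of the Lyapunov exponent.
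\end{abstract}

\setcounter{section}{-1}
\maketitle

\section{Introduction}

Let $V:\Z\to\R$ be bounded and let $H=-\Delta+V$ act on $\ell^2(\Z)$ by
\[
(Hu)(x)=u(x+1)+u(x-1)+V(x)u(x).
\]
For $B\subset\Z$, we write $H_B$ for the Dirichlet restriction of $H$ to $B$. We keep the potential only in the box $\Lambda=\lb1,L\rb$, $L\geq2$, and consider
\begin{itemize}
\item the operator $H_L^\Z=-\Delta+V\car_\Lambda$ on $\ell^2(\Z)$;
\item its restriction $H_L^\N$ to the half-line $\N=\{1,2,\dots\}$.
\end{itemize}
Their resolvent kernels extend meromorphically from the upper half-plane to $\Omega=\C\setminus((-\infty,-2]\cup[2,\infty))$. The poles are the \emph{resonances}, and we count them with their order. The \emph{width} of a resonance $z$ is $|\im z|$.

Klopp \cite{K} described the resonances as $L\to\infty$ for periodic and for random potentials. He singles out three results, \cite[Theorems 0.1--0.3]{K}. We prove all three, for both operators and under the general assumptions of \cite[Section 1]{K}.

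\subsection{When $V$ is periodic}
Below the bands of $H$, the resonances are regularly spaced and have widths of order $1/L$ (Theorem~\ref{th:per}). The proof in \cite{K} computes the eigenvalues and eigenvectors of $H_\Lambda$ and then applies Poisson summation. We use powers of the monodromy matrix instead, as was done for continuous models by Barra and Gaspard \cite{BG} and Iantchenko \cite{I}. This gives an exact resonance equation.

\subsection{When $V$ is random}
A state localized at distance $d$ from the exterior of the sample produces a resonance of width about $e^{-2\rho d}$, where $\rho$ is the Lyapunov exponent. This picture comes from the physics literature; see \cite{KSh} and, for recent work at weak disorder, \cite{FM,F}. It leads to a law of large numbers for the widths (Theorem~\ref{th:count}) and to a Poisson limit (Theorem~\ref{th:poisson}).

The proof in \cite{K} rests on fractional moment bounds, on large deviations for random matrix products and an energy-uniform refinement of them, and on the eigenvalue statistics of \cite{GK}. None of these is assumed here. The main observation is that $\det(E-H_B)$ is affine in each value of the potential. This gives the concentration of its logarithm in a few lines, hence the decay rate of all the eigenvectors. It also controls the total number of resonances.

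\section{The main results}

Throughout, $\bullet\in\{\N,\Z\}$. We denote by $N$ the integrated density of states of $H$, by $n=N'$ its derivative, and we set $N(I)=\int_IdN$. The notation $a\lesssim b$ means $a\leq Cb$ with $C$ independent of $L$ and of the realization of the potential. The same uniformity is understood in $O(\cdot)$.

\subsection{The periodic case}
Let $V\not\equiv0$ be $p$-periodic. Let $\Sigma_\Z$ and $\Sigma_\N$ be the spectra of $H$ and $H_\N$, and let $U$ be the interior of $\Sigma_\Z\cap(-2,2)$.

\begin{Th}\label{th:per}
Fix $k\in\{0,\dots,p-1\}$. There is a function $R$, analytic near $U$, such that $|R|<1$ on $U$, the set $\mathcal D$ of its zeros in $U$ is discrete, and the following holds. For each compact interval $I\subset(-2,2)$ as below, there is $c_0>0$ such that, for large $L\equiv k \pmod p$:
\begin{enumerate}
\item if $I\cap\Sigma_\bullet=\emptyset$, then $H_L^\bullet$ has no resonance in $I+i[-c_0,0]$;
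\item if $I\subset U\setminus\mathcal D$, then $H_L^\bullet$ has $L\,N(I)+O(1)$ resonances in $I+i[-c_0,0]$. They are simple and, ordered by increasing real part, they satisfy
\[
L\re(z_{j+1}-z_j)=\frac1{n(\re z_j)}+O(L^{-1}),\qquad
L\im z_j=h(\re z_j)+O(L^{-1})
\]
uniformly in $j$. Here $h=(2\pi n)^{-1}\log|R|$ is real analytic and negative on $U\setminus\mathcal D$.
\end{enumerate}
\end{Th}

\subsection{The random case}
Let $V(x)=\omega_x$ be i.i.d.\ with a bounded, compactly supported density $g$. Let $\Sigma=[-2,2]+\operatorname{supp}g$ be the almost sure spectrum of $H$ and $\rho$ its Lyapunov exponent. Put $\eta=1$ if $\bullet=\N$ and $\eta=1/2$ if $\bullet=\Z$.

\begin{Th}\label{th:count}
Let $I\subset(-2,2)$ be a compact interval.
\begin{enumerate}
\item If $I\cap\Sigma=\emptyset$, there is $c_0>0$ such that, almost surely, no $H_L^\bullet$ has a resonance in $I+i[-c_0,0]$.
\item Almost surely, for every $c>0$,
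\[
\frac1L\#\{\text{resonances of }H_L^\bullet\text{ in }I+i(-\infty,-e^{-cL}]\}
\longrightarrow\int_I\min\Big(\frac c{2\eta\rho(E)},1\Big)\,dN(E).
\]
\end{enumerate}
\end{Th}

Now fix $E\in(-2,2)$ such that $n(E)$ exists and is positive. Rescale the resonances by
\[
X(z)=n(E)L(\re z-E),\qquad Y(z)=-\frac{\log|\im z|}{2\eta\rho(E)L},
\]
and let $\xi_L$ be the point process formed by the points $(X(z),Y(z))$ in $\R\times[0,\infty)$.

\begin{Th}\label{th:poisson}
The process $\xi_L$ converges in law, for the vague topology on $\R\times[0,\infty)$, to the Poisson process whose intensity is Lebesgue measure on $\R\times[0,1]$.
\end{Th}

In particular, the numbers of points in disjoint bounded rectangles of $\R\times[0,1]$ converge to independent Poisson variables. The rectangles may touch the line $Y=0$.

\begin{Rem}
We refer to \cite{K} by the numbering of its arXiv version. The three theorems above are Theorems 0.1--0.3 there, and the last two are also Theorems 1.7(4) and 1.8. Our statements correct some slips in that version.
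\begin{itemize}
\item Theorems 0.2 and 0.3 concern the box $\lb-L+1,L\rb$, so counts and widths must be normalized with its length $2L$. Our proofs apply to this box as well.
\item On the half-line, Theorem 1.7(4) needs the factor $2\eta$.
\item In Theorem 0.1, the function $h$ is defined only on $U\setminus\mathcal D$, and it may depend on the endpoints of the box modulo $p$.
\end{itemize}
We do not treat the further results of \cite{K}, such as the behavior near $\mathcal D$, the scales much smaller than $L$, the independence of the limits at distinct energies, or half-infinite samples.
\end{Rem}

\subsection{Outline of the paper and sources of the arguments}
Section~\ref{s:cont} recalls the classical description of resonances by a finite non-self-adjoint matrix. In Section~\ref{s:gen}, we match narrow resonances with eigenvalues of $H_\Lambda$. That strategy is Klopp's, but one a priori estimate and a homotopy replace the case analysis of \cite[Section 3]{K}. Section~\ref{s:per} proves Theorem~\ref{th:per}.

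Section~\ref{s:ran} treats the random case, and it borrows several ideas.
\begin{itemize}
\item Averaging over the potential at the localization center is taken from \cite[Lemma 6.8]{K}. Related formulas appear in \cite{KSo,D}.
\item Large deviations of determinants are used to prove localization in \cite{JZ}, and they are derived from Bernstein's inequality in \cite{BGV}. We obtain them by the standard martingale method.
\item Proposition~\ref{p:dir}, on eigenvalues and localization centers, is known \cite{KN,GK}. We prove it by the block method of Minami \cite{M} and Killip and Nakano \cite{KN}, with the proof of Minami's estimate from \cite{CGK}. See \cite{Han} for eigenvalue statistics under singular laws.
\item Comparing zeros through logarithmic potentials, as in Lemma~\ref{l:total}, is the replacement principle of random matrix theory \cite{TV}.
\end{itemize}

\section{The analytic continuation of the resolvent}\label{s:cont}

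Let $\partial=\{1,L\}$ if $\bullet=\Z$ and $\partial=\{L\}$ if $\bullet=\N$. Let $P$ be the projector onto $\ell^2(\partial)$. The map $w\mapsto w+w^{-1}$ is conformal from $\{\im w<0\}$ onto $\Omega$. We denote its inverse by $w=w(z)$, so that $|w|<1$ when $\im z>0$.

The Green function of the free half-line is $(w^{|x-y|}-w^{x+y})/(w-w^{-1})$. It is analytic in $\Omega$ and equals $-w$ at $x=y=1$. Schur's formula therefore gives
\[
\car_\Lambda(H_L^\bullet-z)^{-1}\car_\Lambda=(H_\Lambda+wP-z)^{-1}.
\]
It also expresses the other entries of the resolvent as affine functions of this matrix, with analytic coefficients. The $(1,L)$ entry of the matrix is $\pm1/f_L$, where
\begin{equation}\label{e:f}
f_L(z)=\det(z-H_\Lambda-w(z)P).
\end{equation}
Hence the resonances are the zeros of $f_L$ in $\Omega$, with multiplicity.

Suppose that $t\in[0,1]$, $\|u\|=1$ and
\begin{equation}\label{e:u}
(H_\Lambda+twP-z)u=0.
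\end{equation}
Taking the imaginary part of the scalar product with $u$ gives
\begin{equation}\label{e:flux}
\im z=t\,\im w\,\|Pu\|^2.
\end{equation}
If $u(L)=0$, the recursion \eqref{e:u} forces $u=0$. So $Pu\neq0$, and every resonance has $\im z<0$.

\section{General estimates on resonances}\label{s:gen}

Let $\lambda_j$ be the eigenvalues of $H_\Lambda$, which are simple. Let $\varphi_j$ be real normalized eigenvectors and put $a_j=\|P\varphi_j\|^2$. Then $\sum_ja_j\leq2$.

At a resonance, $u=-w(H_\Lambda-z)^{-1}Pu$. Bound $(H_\Lambda-z)^{-1}P$ by its Hilbert--Schmidt norm and use \eqref{e:flux}. This yields
\begin{equation}\label{e:nec}
|\im z|\sum_j\frac{a_j}{|\lambda_j-z|^2}\geq\frac{|\im w|}{|w|^2}.
\end{equation}
The right side is bounded below on compact subsets of $\Omega$.

\begin{Le}\label{l:match}
Let $I\subset(-2,2)$ be a compact interval and let $L$ be large. Assume that the $\lambda_j$ are at distance at least $L^{-4}$ from one another.
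\begin{enumerate}
\item For each resonance $z$ with $\dist(z,I)\leq L^{-9}$, the nearest eigenvalue $\lambda_j$ satisfies
$|z-\lambda_j|\lesssim a_j\lesssim L^8|\im z|$.
\item If $\lambda_j\in I$ and $a_j\leq L^{-10}$, the disk $|z-\lambda_j|\leq L^{-9}$ contains exactly one resonance, and it is simple.
\end{enumerate}
\end{Le}

\begin{proof}
Consider a solution of \eqref{e:u} with $t\in[0,1]$ and $\dist(z,I)\leq L^{-9}$, and put $b=t\|Pu\|$. By \eqref{e:flux}, $b^2\lesssim|\im z|$. Thus
\[
\|(H_\Lambda-z)u\|\lesssim b\lesssim L^{-9/2}.
\]
So one eigenvalue $\lambda_j$ is within $O(L^{-9/2})$ of $z$, and the others are at distance at least $L^{-4}/2$. Write $u=\gamma\varphi_j+u^\perp$ with $u^\perp\perp\varphi_j$. Then $\|u^\perp\|\lesssim L^4b=o(1)$, so $|\gamma|\geq1/2$.

Pairing \eqref{e:u} with $\varphi_j$ gives $(z-\lambda_j)\gamma=tw\langle P\varphi_j,Pu\rangle$. Therefore
\[
|z-\lambda_j|^2\lesssim a_jb^2\lesssim a_j|\im z|\leq a_j|z-\lambda_j|,
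\]
and $|z-\lambda_j|\lesssim a_j$, uniformly in $t$. When $t=1$, we also have $|\gamma|\sqrt{a_j}\leq b+\|u^\perp\|\lesssim L^4b$. This proves (1).

In case (2), the uniform bound shows that $\det(z-H_\Lambda-twP)$ has no zero on the circle $|z-\lambda_j|=L^{-9}$ for any $t\in[0,1]$. By the argument principle, the number of zeros inside does not depend on $t$. It equals $1$ at $t=0$.
\end{proof}

\section{Resonances in the periodic case}\label{s:per}

Write $L=mp+k$ and put
\[
T_x=\begin{pmatrix}z-V(x)&-1\\1&0\end{pmatrix},\qquad M=T_p\cdots T_1.
\]
We use the following facts from Floquet theory \cite{vM}, \cite[Chapter 7]{T}. One has $\Sigma_\Z=\{E\in\R;\ |\tr M|\leq2\}\subset\Sigma_\N$. In the interior of $\Sigma_\Z$, the function $\kappa=\pi p(N-1)$ is real analytic, $\kappa'>0$ and $\tr M=2\cos\kappa$. At interior points where $|\tr M|=2$, one has $M=\pm\mathrm{Id}$.

\subsection{An exact resonance equation}
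The three-term recursion for the determinant \eqref{e:f} gives
\[
f_L=r\,M^mv,\qquad r=(1,-w)\,T_k\cdots T_1,\qquad v=\binom1{\epsilon w},
\]
where $\epsilon=1$ if $\bullet=\Z$ and $\epsilon=0$ if $\bullet=\N$. Let $\mu^{\pm1}$ be the eigenvalues of $M$, and let $\Pi=(M-\mu^{-1})/(\mu-\mu^{-1})$ be the rank one projector associated with $\mu$. Then
\begin{equation}\label{e:ab}
f_L=\alpha\mu^m+\beta\mu^{-m},\qquad\alpha=r\Pi v,\quad\beta=r(1-\Pi)v.
\end{equation}
Near $U$, we continue $\kappa$ analytically and take $\mu=e^{-i\kappa}$. The zeros of $\mu-\mu^{-1}$ on $U$ are simple, and $M-\mu^{-1}$ vanishes there. So $\Pi$, $\alpha$ and $\beta$ are analytic near $U$.

\begin{Le}\label{l:R}
On $U$, one has $|\beta|<|\alpha|$, and the zeros of $\beta$ are isolated.
\end{Le}

\begin{proof}
For $e\in\C^2$, put $q(e)=\im(e_1\bar e_2)$. Then $q(T_xe)=q(e)+|e_1|^2\im z$.

Let $e$ span the range of $\Pi$. Just above $U$, we have $|\mu|>1$ and $|\mu|^2q(e)=q(Me)\geq q(e)$, so $q(e)\geq0$. On $U$, we have $\bar\Pi=1-\Pi$, so $(e,\bar e)$ is a basis and $q(e)\neq0$. By continuity, $q(e)>0$ on $U$.

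At a point of $U$, write $v=ae+b\bar e$. Then
\[
(|a|^2-|b|^2)\,q(e)=q(v)=-\epsilon\im w\geq0,
\]
so $|a|\geq|b|$ and $a\neq0$. Since $T_k\cdots T_1$ is real and preserves $q$, expanding the squares gives
\[
|re|^2-|r\bar e|^2=-4\,q(e)\im w>0.
\]
As $\alpha=a\,re$ and $\beta=b\,r\bar e$, we get $|\beta|<|\alpha|$.

Suppose that $\beta$ vanishes on an interval. Then $\mu=rMv/rv$ is a rational function of $w$. Moreover, $\mu+\mu^{-1}=\tr M$ is a monic polynomial of degree $p$ in $w+w^{-1}$. So $\mu$ has no zero or pole in $\C\setminus\{0\}$, and $\mu=w^{\pm p}$. Thus $\tr M$ is the same polynomial as for the zero potential. Its coefficients of $z^{p-1}$ and $z^{p-2}$ give $\sum_xV(x)=\sum_{x<y}V(x)V(y)=0$, the sums being over one period. Hence $\sum_xV(x)^2=0$, a contradiction.
\end{proof}

Set $R=-\beta/\alpha$. By \eqref{e:ab}, the resonances near $U$ are the solutions of
\begin{equation}\label{e:exact}
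e^{-2im\kappa(z)}=R(z).
\end{equation}

\subsection{The proof of Theorem~\ref{th:per}}
For (1), take for $\mu$ the eigenvalue with $|\mu|>1$ near $I$. On $I$, the projector $\Pi$ is real and $w$ is not, so $r$ does not vanish on the range of $\Pi$. For the same reason, $\Pi v\neq0$ if $\bullet=\Z$. If $\bullet=\N$, the equality $\Pi v=0$ would make the Dirichlet solution decay exponentially, which $I\cap\Sigma_\N=\emptyset$ excludes. So $\alpha\neq0$ on $I$. By \eqref{e:ab}, $f_L$ has no zero in a fixed neighborhood of $I$ for large $m$.

For (2), choose a rectangle $O\supset I+i[-c_0,c_0]$, with $I$ in its interior, on whose closure $R\neq0$ and $\re\kappa'>0$. In $O$, equation \eqref{e:exact} reads
\[
\Phi_m(z):=\kappa(z)-\frac i{2m}\log R(z)\in\frac\pi m\Z .
\]
Every solution has $\im\kappa(z)=O(1/m)$, hence $\im z=O(1/m)$. For large $m$, we have $\re\Phi_m'>0$ on the convex set $O$, so $\Phi_m$ is injective there. By the implicit function theorem, $\Phi_m^{-1}(t)$ is analytic in $(t,1/m)$ near $\kappa(I)\times\{0\}$. The resonances are therefore the simple zeros
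\[
z_j=\Phi_m^{-1}\Big(\frac{\pi j}m\Big)=E_j+\frac{i\log R(E_j)}{2m\kappa'(E_j)}+O(m^{-2}),
\qquad\text{where }\kappa(E_j)=\frac{\pi j}m .
\]
Since $m\kappa'=\pi Ln+O(1)$ and $m|\kappa(I)|/\pi=LN(I)+O(1)$, all the assertions of (2) follow. \qed

\section{Resonances in the random case}\label{s:ran}

We use the following classical facts \cite{CL}. The normalized eigenvalue counting measure of $H_\Lambda$ converges weakly to $dN$, almost surely and in expectation. For bounded Borel $f$, one has $\esp f(H)(x,x)=\int f\,dN$. Finally, for every real $E$,
\begin{equation}\label{e:th}
\rho(E)=\int\log|E-\lambda|\,dN(\lambda)>0 .
\end{equation}
The spectra of all the $H_B$ lie in $\Sigma$, because $\|\Delta\|\leq2$. We fix a compact interval $K\supset\Sigma$.

\subsection{The Dirichlet spectral data}
Let $B$ be a finite interval and put $D_B(\lambda)=\det(\lambda-H_B)$, with $D_\emptyset=1$. When $B$ is under discussion, $(\lambda_j,\varphi_j)$ denote the eigenpairs of $H_B$.

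Fix $x\in B$, and let $F\geq0$ be a random function that does not depend on $\omega_x$. The spectral averaging inequality states that
\begin{equation}\label{e:sa}
\esp\sum_j\varphi_j(x)^2F(\lambda_j)\leq\|g\|_\infty\,\esp\int F(\lambda)\,d\lambda .
\end{equation}
It is a change of variables. Indeed, $\partial\lambda_j/\partial\omega_x=\varphi_j(x)^2$, and $D_B(\lambda)$ is affine in $\omega_x$, so all but finitely many $\lambda$ are eigenvalues for exactly one value of $\omega_x$.

For an interval $J$, the count $\nu=\tr\car_J(H_B)$ satisfies the Wegner and Minami estimates
\begin{equation}\label{e:wm}
\esp\,\nu\leq\|g\|_\infty|B||J|,\qquad\esp\,\nu(\nu-1)\leq(\|g\|_\infty|B||J|)^2 .
\end{equation}
The first is \eqref{e:sa} summed over $x$. For the second, interlacing gives $\nu-1\leq\nu_x:=\tr\car_J(H_{B\setminus\{x\}})$. Apply \eqref{e:sa} to $F=\nu_x\car_J$, sum over $x$, and use the first estimate for $\nu_x$.

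In particular, $dN$ has a bounded density. By \eqref{e:th}, $\rho$ is then continuous and bounded below on $K$ by a positive constant.

The next three statements are proved in Section~\ref{s:growth}. For an affine function $A(t)=a+bt$ with complex coefficients, put $\|A\|=|a|+|b|$.

\begin{Le}\label{l:one}
There is $C$ such that, for all $A\not\equiv0$,
\[
\esp\exp\Big(\frac12\Big|\log\frac{|A(\omega_x)|}{\|A\|}\Big|\Big)\leq C.
\]
\end{Le}

\begin{Le}\label{l:ld}
There is $C$ such that, for all finite intervals $B$, all $\lambda\in K$ and all $|t|\leq1/4$,
\[
\esp\exp\big(t(\log|D_B(\lambda)|-|B|\rho(\lambda))\big)\leq\exp\big(C|B|t^2+C|t|\log(|B|+2)\big).
\]
\end{Le}

The \emph{center} $x_j$ of $\varphi_j$ is the leftmost point where $|\varphi_j|$ is maximal.

\begin{Th}\label{th:shape}
Let $B$ be an interval with at most $L$ sites. With probability $1-O(L^{-\infty})$, for all $j$ and all $y\in B$,
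\begin{equation}\label{e:shape}
\big|\log|\varphi_j(y)|+\rho(\lambda_j)|y-x_j|\big|\leq3L^{2/3}.
\end{equation}
\end{Th}

On this event,
\begin{equation}\label{e:loc}
\varphi_j(y)=O(L^{-\infty})\quad\text{whenever }|y-x_j|\geq L^{3/4}.
\end{equation}

Let $\mathcal G_L$ be the event that \eqref{e:shape} holds for $B=\Lambda$ and that the eigenvalues of $H_\Lambda$ are $L^{-4}$-separated. Cover $K$ by $O(L^4)$ overlapping intervals of length $2L^{-4}$. Then \eqref{e:wm} gives $\pro(\mathcal G_L^c)\lesssim L^{-2}$. Almost surely, $\mathcal G_L$ thus holds for all large $L$.

Put $d_j=\dist(x_j,\partial)$. On $\mathcal G_L$, we have
\begin{equation}\label{e:a}
\log a_j=-2\rho(\lambda_j)d_j+O(L^{2/3}).
\end{equation}

\begin{Pro}\label{p:dict}
Let $I\subset I'\subset(-2,2)$ be compact intervals, with $I$ in the interior of $I'$. On $\mathcal G_L$, for large $L$, the eigenvalues $\lambda_j\in I'$ with $d_j\geq L^{3/4}$ give rise to distinct simple resonances $z_j$ such that
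\[
z_j=\lambda_j+O(L^{-\infty}),\qquad\log|\im z_j|=-2\rho(\lambda_j)d_j+O(L^{2/3}).
\]
Every resonance with $\re z\in I$ and $|\im z|\leq e^{-L^{4/5}}$ is one of the $z_j$.
\end{Pro}

\begin{proof}
If $d_j\geq L^{3/4}$, then $a_j=O(L^{-\infty})$ by \eqref{e:a}. Lemma~\ref{l:match} provides $z_j$, with $L^{-8}a_j\lesssim|\im z_j|\leq|z_j-\lambda_j|\lesssim a_j$. Conversely, for a resonance as in the last sentence, Lemma~\ref{l:match}(1) gives an index $j$ with $|z-\lambda_j|\lesssim a_j\lesssim L^8e^{-L^{4/5}}$. Then $\lambda_j\in I'$, and $d_j\geq L^{3/4}$ by \eqref{e:a}. So $z=z_j$.
\end{proof}

\subsection{The proofs of the main results in the random case}

\subsubsection{The proof of Theorem~\ref{th:count}}
In case (1), the left side of \eqref{e:nec} is at most $2|\im z|\dist(I,\Sigma)^{-2}$ when $\re z\in I$. This proves the claim.

For (2), we count all the resonances below $I$ and then subtract the narrow ones.

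\begin{Le}\label{l:total}
Almost surely, $L^{-1}\#\{\text{resonances with }\re z\in I\}\to N(I)$.
\end{Le}

\begin{proof}
In the variable $\zeta=1/w$, consider the monic polynomials of degree $2L$
\[
Q_0(\zeta)=\det(\zeta^2-\zeta H_\Lambda+1),\qquad Q_1(\zeta)=\det(\zeta^2-\zeta H_\Lambda+1-P).
\]
The zeros of $Q_0$ solve $\zeta+\zeta^{-1}=\lambda_j$. Since $Q_1=\zeta^Lf_L$, the resonances with $\re z\in I$ correspond to the zeros of $Q_1$ in
\[
S=\{\zeta;\ \im\zeta>0,\ \re(\zeta+\zeta^{-1})\in I\}.
\]

Fix $\zeta\neq0$. One obtains $Q_1(\zeta)$ from $Q_0(\zeta)$ by adding $1/\zeta$ to $\omega_y$ at the one or two sites $y\in\partial$. At each step, the determinant is almost surely a nonzero affine function $A$ of $\omega_y$. Translating the variable by $1/\zeta$ changes $\|A\|$ by a factor at most $1+1/|\zeta|$. So Lemma~\ref{l:one} gives
\[
\esp\log^2|Q_1(\zeta)/Q_0(\zeta)|\lesssim1+\log^2(1+1/|\zeta|).
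\]
The right side is locally integrable on $\C$. For $\chi\in C_c^\infty(\C)$, the difference
\[
Z_L=\sum_{Q_1(\zeta)=0}\chi(\zeta)-\sum_{Q_0(\zeta)=0}\chi(\zeta)=\frac1{2\pi}\int_\C\nabla^2\chi\,\log|Q_1/Q_0|
\]
therefore satisfies $\esp Z_L^2\lesssim1$. Thus $\sum_L\esp(Z_L/L)^2<\infty$, and $Z_L/L\to0$ almost surely.

Apply this to a countable dense family of functions $\chi$. The zero counting measures of $Q_0$ and $Q_1$, divided by $L$, both have mass $2$. The first converges weakly to the lift of $dN$ by $\zeta\mapsto\zeta+\zeta^{-1}$, hence so does the second. The lift is carried by the unit circle and by $\R\setminus\{0\}$, and it has no atoms. It gives mass $N(I)$ to $S$ and mass zero to the boundary of $S$.
\end{proof}

Let $f$ be a polynomial and $\chi\in C([0,1])$. By \eqref{e:loc}, almost surely,
\[
\frac1L\sum_jf(\lambda_j)\chi(x_j/L)=\frac1L\sum_{x\in\Lambda}\chi(x/L)f(H_\Lambda)(x,x)+o(1).
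\]
Except for $O(1)$ sites, $f(H_\Lambda)(x,x)=f(H)(x,x)$. By Birkhoff's theorem, after approximating $\chi$ by step functions, the limit is $\int f\,dN\int_0^1\chi$. So the pairs $(\lambda_j,x_j/L)$ equidistribute with respect to $dN\otimes dt$.

Up to $O(1/L)$, the number $d_j/(\eta L)$ is the image of $x_j/L$ under
\begin{equation}\label{e:fold}
t\mapsto1-t\quad(\bullet=\N),\qquad t\mapsto2\min(t,1-t)\quad(\bullet=\Z).
\end{equation}
Both maps preserve Lebesgue measure on $[0,1]$. So the pairs $(\lambda_j,d_j/(\eta L))$ equidistribute in the same way.

The boundary of $\{(\lambda,t);\ \lambda\in I,\ 2\eta\rho(\lambda)t>c\}$ is a null set for $dN\otimes dt$. Proposition~\ref{p:dict} now gives
\[
\frac1L\#\{\text{resonances with }\re z\in I,\ |\im z|<e^{-cL}\}\to\int_I\Big(1-\frac c{2\eta\rho}\Big)_+dN .
\]
Subtracting this from the limit in Lemma~\ref{l:total} proves (2). \qed

\subsubsection{The proof of Theorem~\ref{th:poisson}}
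We begin with the eigenvalues of $H_\Lambda$.

\begin{Pro}\label{p:dir}
The points $(n(E)L(\lambda_j-E),x_j/L)$ converge in law to the Poisson process of intensity $1$ on $\R\times[0,1]$.
\end{Pro}

\begin{proof}
Split $\Lambda$ into intervals $B$ of lengths between $L^{7/8}$ and $2L^{7/8}$, and put $t_B=\min B/L$. For $F\in C_c^\infty(\R\times[0,1])$, set $F_B(\lambda)=F(n(E)L(\lambda-E),t_B)$. These functions are all supported in one interval $W$ of length $O(1/L)$. We claim that, for $H'=H_\Lambda$ and for $H'=H$,
\begin{equation}\label{e:local}
\sum_{x\in B}\esp\,|F_B(H')(x,x)-F_B(H_B)(x,x)|\lesssim L^{-1/4}.
\end{equation}

Every term is $O(1/L)$, by \eqref{e:sa} and the boundedness of the density of $dN$. This accounts for the sites within $2L^{3/4}$ of an endpoint of $B$. For any other site $x$, Duhamel's formula gives
\[
\|(e^{isH'}-e^{isH_B})\delta_x\|\leq|s|\sum_{y\text{ endpoint of }B}\ \sum_j|\varphi_j(x)\varphi_j(y)|,
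\]
where the $\varphi_j$ are the eigenvectors of $H_B$. One of $x$ and $y$ is at distance at least $L^{3/4}$ from $x_j$. By \eqref{e:loc}, the double sum has expectation $O(L^{-\infty})$. Since $\int|s\widehat{F_B}(s)|\,ds\lesssim L$, the claim follows.

Now let $F\geq0$ and $Z=\sum_jF(n(E)L(\lambda_j-E),x_j/L)$. On $\mathcal G_L$, the bound \eqref{e:loc} and the smoothness of $F$ give
\[
\Big|Z-\sum_B\sum_{x\in B}F_B(H_\Lambda)(x,x)\Big|\lesssim L^{-1/8}\tr\car_W(H_\Lambda).
\]
There are at most $L^{1/8}$ blocks. By \eqref{e:wm} and \eqref{e:local}, $Z-\sum_BZ_B\to0$ in probability, where the variables $Z_B=\tr F_B(H_B)$ are independent.

Put $G=1-e^{-F}$ and $\nu=\tr\car_W(H_B)$. The numbers $1-e^{-Z_B}$ and $\tr G_B(H_B)$ lie in $[0,\nu]$ and are equal if $\nu\leq1$. So they differ by at most $\nu(\nu-1)$. Using \eqref{e:wm}, and \eqref{e:local} for $G$ and $H'=H$, we obtain
\[
1-\esp\,e^{-Z_B}=|B|\int G_B\,dN+O(L^{-1/4})=\frac{|B|}L\Big(\int_\R G(u,t_B)\,du+o(1)\Big),
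\]
uniformly in $B$. The last equality follows by integrating by parts and using the differentiability of $N$ at $E$. Taking the product over $B$ gives
\[
\esp\,e^{-Z}\to\exp\Big(-\iint(1-e^{-F})\Big).
\]
This is the Laplace functional of the Poisson process.
\end{proof}

Fix $A>0$. By Proposition~\ref{p:dir}, the number of eigenvalues with $|\lambda_j-E|\leq2A/L$ is bounded in probability. Moreover, with probability $1-o(1)$,
\begin{equation}\label{e:far}
d_j\geq L^{5/6}\quad\text{for all of these eigenvalues}.
\end{equation}
By Proposition~\ref{p:dict} and the continuity of $\rho$, each of them then gives a resonance $z_j$ with
\[
(X(z_j),Y(z_j))=\Big(n(E)L(\lambda_j-E),\frac{d_j}{\eta L}\Big)+o(1).
\]
These $z_j$ include all the resonances with $|\re z-E|\leq A/L$ and $|\im z|\leq e^{-L^{4/5}}$.

The maps \eqref{e:fold} preserve Lebesgue measure, and $A$ is arbitrary. So Proposition~\ref{p:dir} proves the convergence of $\xi_L$ on $\R\times(0,\infty)$, which is the convergence on $\R\times(0,1]$ of \cite[Theorem 1.8]{K}. The next lemma extends it up to the line $Y=0$, and so completes the proof of Theorem~\ref{th:poisson}.

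\begin{Le}
With probability $1-o(1)$, there is no resonance with $|\re z-E|\leq A/L$ and $e^{-L^{4/5}}\leq|\im z|\leq1$.
\end{Le}

\begin{proof}
Fix $\gamma\in(0,1)$ and first consider $|\im z|\leq\gamma$. By \eqref{e:far} and \eqref{e:a}, the eigenvalues within $2A/L$ of $E$ contribute $o(1)$ to the left side of \eqref{e:nec}. The others satisfy $|\lambda_j-z|\geq|\lambda_j-E|/2$. So a resonance forces
\[
\gamma S_L\gtrsim1,\qquad\text{where }S_L=\sum_j\frac{a_j}{(\lambda_j-E)^2}.
\]
For a small fixed $\tau>0$, Lemma~\ref{l:ld} gives $\esp|D_B(\lambda)|^{-\tau}\lesssim e^{-c|B|}$ on $K$, with $c>0$. Also $|\varphi_j(L)D_{\lb x+1,L\rb}(\lambda_j)|=|\varphi_j(x)|\leq1$; see \eqref{e:phi} below. Inserting $1=\sum_x\varphi_j(x)^2$ and using \eqref{e:sa}, we get
\[
\esp\sum_j\frac{|\varphi_j(L)|^\tau}{|\lambda_j-E|^\tau}\lesssim\sum_{x\in\Lambda}\int_K\frac{\esp|D_{\lb x+1,L\rb}(\lambda)|^{-\tau}}{|\lambda-E|^\tau}\,d\lambda\lesssim1 .
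\]
The same holds at the site $1$. Hence $\esp S_L^{\tau/2}\lesssim1$, and this case has probability $O(\gamma^{\tau/2})+o(1)$.

It remains to show that, for fixed $\gamma$, the case $\gamma\leq|\im z|\leq1$ has probability $o(1)$. Let $\Gamma=(H_\Lambda-z)^{-1}$ and $m_x(z)=(H_{\lb x,\infty)}-z)^{-1}(x,x)$. In this region, the functions $\Gamma(x,y)$ are bounded and equicontinuous in $z$. Approximating $(\lambda-z)^{-1}$ by polynomials on $K$ shows that $\Gamma(1,L)\to0$ and $\Gamma(1,1)\to m_1$, uniformly in $z$ and $\omega$.

A resonance satisfies $\det(1+wP\Gamma P)=0$. It therefore forces $1+w\Gamma(1,1)$ or $1+w\Gamma(L,L)$ to be $o(1)$ at some point of the segment $\sigma=E-i[\gamma,1]$. These two random functions have the same law. So it suffices to show that, almost surely, $1+wm_1$ has no zero on $\sigma$.

Since $1/m_x=\omega_x-z-m_{x+1}$, such a zero means that
\[
\omega_1=w^{-1}+m_2(z).
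\]
The imaginary part of the right side is real analytic along $\sigma$. Almost surely it is nonzero at $z=E-i$, because $\im m_2=\im(z+m_3)/|\omega_2-z-m_3|^2$ takes any given value for at most two values of $\omega_2$. So the right side is real at only finitely many points of $\sigma$. Thus $\omega_1$ would belong to a finite set determined by $(\omega_x)_{x\geq2}$, which has probability zero.

Letting $L\to\infty$ and then $\gamma\to0$ proves the lemma.
\end{proof}

\subsection{Estimates on determinants and eigenvectors}\label{s:growth}

\subsubsection{The proof of Lemma~\ref{l:one}}
Assume $\|A\|=1$. Then $|A(\omega_x)|\lesssim1$. If $|b|$ is below a constant depending only on $\operatorname{supp}g$, then $|A(\omega_x)|\geq1/2$. Otherwise $|A(\omega_x)|\gtrsim|\omega_x+\re(a/b)|$, and $\sup_{s\in\R}\esp|\omega_x-s|^{-1/2}<\infty$ because $g$ is bounded. \qed

\subsubsection{The proof of Lemma~\ref{l:ld}}
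Take $B=\lb1,\ell\rb$ with $\ell\geq1$, and put $\Psi=\log|D_B(\lambda)|$. Let $\esp_x$ be the conditional expectation given $\omega_1,\dots,\omega_x$.

As a function of $\omega_x$, the determinant is almost surely a nonzero affine function $A_x$. Write $\Psi=\log\|A_x\|+\psi_x$. The first term does not depend on $\omega_x$, so
\[
\theta_x:=\esp_x\Psi-\esp_{x-1}\Psi=\esp_x\psi_x-\esp_{x-1}\psi_x .
\]
Lemma~\ref{l:one} gives $\esp_{x-1}e^{|\psi_x|/2}\leq C$. By Jensen's inequality, $\esp_{x-1}e^{|\theta_x|/2}\leq C^2$. Since $\esp_{x-1}\theta_x=0$, Taylor's formula gives $\esp_{x-1}e^{t\theta_x}\leq e^{C't^2}$ for $|t|\leq1/4$. Conditioning successively, we obtain
\[
\esp\,e^{t(\Psi-\esp\Psi)}\leq e^{C'\ell t^2}.
\]

It remains to compute $\esp\Psi$. Let $\mu_\ell$ be the expected eigenvalue counting measure of $H_B$, minus $\ell\,dN$. By \eqref{e:th},
\[
\esp\Psi-\ell\rho(\lambda)=\int_K\log|\lambda-s|\,d\mu_\ell(s).
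\]
The measure $\mu_\ell$ has total mass zero, and its density is $O(\ell)$ by \eqref{e:wm}. Its distribution function is bounded by $1$. To see this, cut a box of $r\ell$ sites into $r$ boxes of $\ell$ sites. Each cut changes the eigenvalue counting function by at most $1$. Take expectations, divide by $r$, and let $r\to\infty$.

Replacing $|\lambda-s|$ by $\max(|\lambda-s|,1/\ell)$ in the integral therefore costs $O(1)$. An integration by parts bounds the resulting integral by $O(\log(\ell+2))$. \qed

\subsubsection{The proof of Theorem~\ref{th:shape}}
Let $B=\lb a,b\rb$. Solving the eigenvalue equation from either endpoint gives
\begin{equation}\label{e:phi}
\varphi_j(y)=\varphi_j(a)D_{\lb a,y-1\rb}(\lambda_j)=\varphi_j(b)D_{\lb y+1,b\rb}(\lambda_j).
\end{equation}
Call $\lambda\in K$ \emph{bad for $x\in B$} if
\[
\big|\log|D_{B'}(\lambda)|-|B'|\rho(\lambda)\big|>L^{2/3}
\]
for some interval $B'=\lb a,y-1\rb$ with $y\leq x$, or $B'=\lb y+1,b\rb$ with $y\geq x$. By Lemma~\ref{l:ld} with $t=\pm L^{-1/2}$, a given $\lambda$ is bad for $x$ with probability $O(Le^{-L^{1/6}})$.

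None of these intervals contains $x$, so \eqref{e:sa} applies. Since $\varphi_j(x_j)^2\geq1/L$, it gives
\[
\pro(\text{some $\lambda_j$ is bad for }x_j)\leq L\sum_{x\in B}\esp\sum_j\varphi_j(x)^2\,\car_{\{\lambda_j\text{ is bad for }x\}}\lesssim L^3e^{-L^{1/6}} .
\]
If $\lambda_j$ is not bad for $x_j$, use the first formula in \eqref{e:phi} for $y\leq x_j$ and the second for $y\geq x_j$. In both cases,
\[
\big|\log|\varphi_j(y)/\varphi_j(x_j)|+\rho(\lambda_j)|y-x_j|\big|\leq2L^{2/3}.
\]
As $L^{-1/2}\leq|\varphi_j(x_j)|\leq1$, this proves \eqref{e:shape}. \qed

\end{document}
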